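\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\title{An elementary proof of the sharp bound for cancellative pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two families $\A,\B$ of subsets of $[n]$ form a cancellative pair if, for $A\in\A$ and $B\in\B$, the union $A\cup B$ together with either of the two sets determines the other. Fang and Huang proved that such a pair has $|\A||\B|\le(9/4)^n$. We give a self-contained one-page proof, which consists of one application of the Cauchy--Schwarz inequality and a greedy pass through the ground set. It needs no matrix scaling, entropy, hypercontractivity or calculus.
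\end{abstract}

\section{Introduction}

Following Holzman and K\"orner \cite{HK95}, we call a pair $(\A,\B)$ of families of subsets of $[n]$ \textit{cancellative} if the map $A\mapsto A\cup B$ is injective on $\A$ for each $B\in\B$, and the map $B\mapsto A\cup B$ is injective on $\B$ for each $A\in\A$. It amounts to the same thing to ask that the maps $A\mapsto A\setminus B$ and $B\mapsto B\setminus A$ be injective.

How large can $|\A||\B|$ be? The three singletons of $[3]$, used as both families, show that it can exceed $2^n$. Shearer \cite{Shearer96} improved on the powers of this example, and Tolhuizen \cite{Tol2000} reached $(9/4-o(1))^n$, still with $\A=\B$. For such symmetric pairs, Frankl and F\"uredi \cite{FF84} had already ruled out any base larger than $9/4$.

For general pairs, Holzman and K\"orner \cite{HK95} proved the upper bound $2.3264^n$, and Janzer \cite{Janzer18} lowered it to $2.2682^n$ with the help of a computer. The gap was closed by Fang and Huang \cite{FH26}. They couple the uniform distributions on $\A$ and $\B$ by Sinkhorn's matrix scaling theorem, condition on a random superset of the union, and reduce the problem to a one-bit entropy inequality, which they verify by calculus. Chang \cite{Chang26} gave a second proof, which keeps the Sinkhorn scaling and replaces entropy by a hypercontractive estimate near $L^1$, followed by a passage to the limit.

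The purpose of this note is to prove their theorem by elementary algebra.

\begin{theorem}[Fang and Huang \cite{FH26}]\label{thm_main}
Every cancellative pair $(\A,\B)$ on $[n]$ satisfies
$$|\A||\B|\le (9/4)^n.$$
\end{theorem}

We first show that a certain weighted version of $|\A||\B|$ is at most $1$. We then get from $|\A||\B|$ to such a weighted product by either deleting or reweighting each element of $[n]$, and each step keeps at least $4/9$ of the value.

Parts of this plan have precedents. Deleting an element that many sets of both families avoid is the inductive step of Holzman and K\"orner \cite{HK95} and Janzer \cite{Janzer18}. Counting only the sets inside a smaller ground set goes back to Frankl and F\"uredi \cite{FF84}, and the random superset in \cite{FH26} serves the same purpose. Lemma \ref{lem_key} below can be regarded as a counting form of the Holzman--K\"orner entropy bound. A closer entropy counterpart, with unequal weights on the two families, occurs as a step in Sha's work on recovering pairs \cite[proof of Lemma 5.1]{Sha26}. The main new point is the reweighting step. It handles every element that is too costly to delete, and so removes the need to couple the two families.

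\section{The proof}

For a vector $x=(x_1,\dots,x_n)$ of nonnegative reals and $S\subseteq[n]$, write $x^S=\prod_{i\in S}x_i$, with $x^\emptyset=1$. Fix a cancellative pair $(\A,\B)$ on $[n]$. Given a set $C\subseteq[n]$ and two nonnegative vectors $x,y$, define
$$F=\sum_{A\in\A,\ A\subseteq C}x^{C\setminus A},\qquad G=\sum_{B\in\B,\ B\subseteq C}y^{C\setminus B}.$$

\begin{lemma}\label{lem_key}
If $x_i+y_i=1$ for every $i\in C$, then $FG\le1$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ range over the members of $\A$ and $\B$ contained in $C$. Put $u_A=x^{C\setminus A}$, $v_B=y^{C\setminus B}$, and
$$P_{A,B}=x^{C\setminus(A\cup B)}\,y^{A\setminus B},\qquad Q_{A,B}=y^{C\setminus(A\cup B)}\,x^{B\setminus A}.$$
For fixed $B$, the sets $A\setminus B$ are distinct subsets of $C\setminus B$, so
\begin{equation}\label{eq_sum}
\sum_A P_{A,B}\le\sum_{S\subseteq C\setminus B}x^{(C\setminus B)\setminus S}\,y^S=\prod_{i\in C\setminus B}(x_i+y_i)=1.
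\end{equation}
Likewise $\sum_B Q_{A,B}\le1$ for fixed $A$. Collecting the factors $x_i$ and the factors $y_i$ shows that $P_{A,B}Q_{A,B}=u_Av_B$. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
(FG)^2&=\Big(\sum_{A,B}\sqrt{v_BP_{A,B}}\,\sqrt{u_AQ_{A,B}}\Big)^2\\
&\le\Big(\sum_B v_B\sum_A P_{A,B}\Big)\Big(\sum_A u_A\sum_B Q_{A,B}\Big)\le GF,
\end{align*}
and so $FG\le 1$.
\end{proof}

It remains to choose $C$, $x$ and $y$ well.

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that both families are nonempty. Start with $C=[n]$ and all $x_i=y_i=1$, so that $FG=|\A||\B|>0$. For $i=1,\dots,n$ in turn, we will either remove $i$ from $C$ or reset $x_i,y_i$ to have sum $1$, in such a way that $FG$ is multiplied by at least $4/9$. In particular, $F$ and $G$ stay positive.

When we reach $i$, we still have $i\in C$ and $x_i=y_i=1$. Let $p$ be the fraction of the current sum $F$ contributed by the sets that avoid $i$, and let $q$ be the corresponding fraction of $G$.

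\smallskip
\textit{If $pq\ge4/9$, remove $i$ from $C$.} The sets containing $i$ drop out of both sums, and the other terms are unchanged. Thus $FG$ is multiplied by $pq\ge4/9$.

\smallskip
\textit{If $pq<4/9$, set $x_i=p/(p+q)$ and $y_i=q/(p+q)$.} (When $p=q=0$, set $x_i=y_i=1/2$ instead, which changes neither sum.) Only the terms of sets avoiding $i$ are affected, so $F$ is multiplied by $1-p+px_i=1-py_i$ and $G$ by $1-q+qy_i=1-qx_i$. Both factors equal
$$1-\frac{pq}{p+q}\ \ge\ 1-\frac{\sqrt{pq}}{2}\ >\ \frac23,$$
where we used $p+q\ge2\sqrt{pq}$. Again $FG$ is multiplied by at least $4/9$.

\smallskip
After $n$ steps, every $i$ left in $C$ has $x_i+y_i=1$. Lemma \ref{lem_key} now gives
\[(4/9)^n\,|\A||\B|\le FG\le1.\qedhere\]
\end{proof}

\section{Tolhuizen's construction}

The proof of Theorem \ref{thm_main} is complete. In this section we recall why the base $9/4$ cannot be lowered, and show that the same argument is also sharp when the size of the sets is prescribed.

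Tolhuizen's families \cite{Tol2000}, in the linear-algebraic form given in \cite{FH26}, arise as follows. Let $1\le k\le n$, and label the elements of $[n]$ with independent uniformly random vectors of $\mathbb{F}_2^k$. The labels of a given $k$-set form a basis with probability at least $\gamma=\prod_{j\ge1}(1-2^{-j})>0$. Fix a labelling with at least $\gamma\binom nk$ such $k$-sets, sort them by the sum of their labels, and let $\A$ be a largest class. Then
\begin{equation}\label{eq_tol}
|\A|\ge\gamma\,2^{-k}\binom nk.
\end{equation}
If $A,A',B\in\A$ and $A\cup B=A'\cup B$, then $A\triangle A'$ is a subset of $B$ whose labels sum to zero, so it is empty. Thus $(\A,\A)$ is cancellative, and $k=\lfloor n/3\rfloor$ gives $|\A|^2=\Omega((9/4)^n/n)$.

To match \eqref{eq_tol} for other values of $k$, we start the greedy procedure from a different point. The case $\lambda=1$ of the next statement is Theorem \ref{thm_main}.

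\begin{theorem}\label{thm_weighted}
For $0<\lambda\le2$, every cancellative pair $(\A,\B)$ on $[n]$ satisfies
$$\Big(\sum_{A\in\A}\lambda^{|A|}\Big)\Big(\sum_{B\in\B}\lambda^{|B|}\Big)\le\Big(1+\frac\lambda2\Big)^{2n}.$$
\end{theorem}

\begin{proof}
Assume that both families are nonempty, and put $c=2/(2+\lambda)$. We have $1-\lambda\le c^2<1$, because $(1-\lambda)(2+\lambda)^2=4-3\lambda^2-\lambda^3$. Start with $C=[n]$ and all $x_i=y_i=1/\lambda$, so that $FG$ is $\lambda^{-2n}$ times the product to be bounded. By Lemma \ref{lem_key}, it is enough to delete or reweight each $i$ while multiplying $FG$ by at least $(\lambda c)^2$.

Define $p$ and $q$ as before. If $pq\ge c^2$, removing $i$ from $C$ multiplies $FG$ by $\lambda^2pq\ge(\lambda c)^2$. Otherwise choose $a\in[p,1]$ and $b\in[q,1]$ with $ab=c^2$, and set
$$x_i=\frac{a-(1-\lambda)b}{\lambda(a+b)},\qquad y_i=\frac{b-(1-\lambda)a}{\lambda(a+b)}.$$
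These numbers have sum $1$. They are nonnegative, since $a\ge c^2\ge(1-\lambda)b$ and likewise $b\ge(1-\lambda)a$. The sum $F$ is multiplied by
$$1-p+p\lambda x_i=1-(2-\lambda)\frac{pb}{a+b}\ge1-(2-\lambda)\frac{ab}{a+b}\ge1-(2-\lambda)\frac c2=\lambda c,$$
and the same bound holds for $G$ by symmetry.
\end{proof}

It follows that, up to a polynomial factor, Tolhuizen's construction is optimal among all $k$-uniform pairs for every $k\le n/2$. For symmetric pairs this is due to Frankl and F\"uredi \cite{FF84}; for general pairs, compare the numerical bounds in \cite[Section 3]{Janzer18}.

\begin{corollary}
Let $1\le k\le n/2$, and let $(\A,\B)$ be a cancellative pair on $[n]$ in which every set has size $k$. Then
$$\sqrt{|\A||\B|}\le\frac{2^{-k}\,n^n}{k^k(n-k)^{n-k}}\le(n+1)\,2^{-k}\binom nk.$$
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{thm_weighted} with $\lambda=2k/(n-k)$. The second holds because the term $j=k$ is the largest of the $n+1$ terms in $n^n=\sum_j\binom nj k^j(n-k)^{n-j}$.
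\end{proof}

\section{Concluding Remarks}

The proof shows where the constant comes from. With $s=\sqrt{pq}$, deleting an element keeps a fraction $s$ of $\sqrt{FG}$, while reweighting it keeps at least $1-s/2$. The better of the two guarantees is weakest at $s=2/3$. This agrees with Tolhuizen's extremal families, whose sets avoid two thirds of the ground set.

Cancellativity is used only in \eqref{eq_sum} and its mirror image, so it can be relaxed. Suppose that each map $A\mapsto A\cup B$ is at most $K$-to-one and each map $B\mapsto A\cup B$ is at most $L$-to-one. Then $\sum_A P_{A,B}\le K$ and $\sum_B Q_{A,B}\le L$, the conclusion of Lemma \ref{lem_key} becomes $FG\le KL$, and the same greedy procedure gives $|\A||\B|\le KL\,(9/4)^n$.

Finally, Theorem \ref{thm_main} and the lower bound from \eqref{eq_tol} differ by a factor of order $n$, and the argument here does not decide between them.

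\begin{question}
Is the maximum of $|\A||\B|$ over all cancellative pairs on $[n]$ of order $o((9/4)^n)$?
\end{question}

\end{document}
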